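\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\Tra}{\operatorname{Tr}}
\newcommand{\AGM}{\operatorname{AGM}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Critical Lieb-Thirring Inequalities]
{Critical Lieb-Thirring Inequalities \\ Beyond One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
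For every $d\geq 1$ and every real $s>d/2$, we prove that the negative eigenvalues $-E_j$ of $(-\Delta)^s-V$ on $L^2(\bbR^d)$, $V\geq 0$, obey
\[
\sum_j E_j^{1-d/2s}\leq C_{s,d}\int V .
\]
This completes the range of validity of the Lieb-Thirring inequalities for powers of the Laplacian. The constant is explicit, and asymptotically optimal as $s\downarrow d/2$. For discrete Schr\"odinger operators on $\bbZ^2$, we prove the optimal critical bound
\[
\sum_{\abs{E}>4}\AGM\bigl(\abs{E},\sqrt{E^2-16}\,\bigr)\leq\sum_n\abs{V(n)},
\]
where $\AGM$ is the arithmetic-geometric mean.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $s>d/2$ and $0\leq V\in L^1(\bbR^d)$. Functions in $H^s(\bbR^d)$ are bounded, and $(-\Delta)^s-V$ is defined as a sum of quadratic forms. Denote its negative eigenvalues, repeated according to multiplicity, by $-E_1\leq -E_2\leq\cdots<0$. By scaling, the only moment of the $E_j$ that $\int V$ can control is the one of order
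\begin{equation}\label{1.1}
\gamma=1-\frac{d}{2s}\,.
\end{equation}
This is the critical exponent: Lieb-Thirring inequalities hold above it and fail below it. Our first result is that the inequality always holds at this exponent.

\begin{t1}
For all $d\geq 1$ and all real $s>d/2$,
\begin{equation}\label{1.2}
\sum_j E_j^{\gamma}\leq C_{s,d}\int_{\bbR^d}V(x)\,dx,
\end{equation}
where
\begin{equation}\label{1.3}
C_{s,d}=\bigl[\gamma^\gamma(1-\gamma)^{1-\gamma}\bigr]^{-(s-1)_+}\,
\frac{\Gamma(s-\frac d2)}{(4\pi)^{d/2}\,\Gamma(s)}\,.
\end{equation}
\end{t1}

Let $L_{s,d}$ be the best constant in \eqref{1.2}. A single point potential shows that it is at least
\begin{equation}\label{1.4}
L^0_{s,d}=\int_{\bbR^d}\frac{1}{1+\abs{p}^{2s}}\,\frac{dp}{(2\pi)^d}
=\frac{\Gamma(\gamma)\Gamma(1-\gamma)}{(4\pi)^{d/2}\,s\,\Gamma(\frac d2)}\,.
\end{equation}
The ratio $C_{s,d}/L^0_{s,d}$ equals $1$ when $d=s=1$. It tends to $1$ as $s\downarrow d/2$ and to $\Gamma(\frac d2+1)(2e/d)^{d/2}$ as $s\to\infty$. So for each $d$, our constant is optimal up to a factor independent of $s$, and
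\begin{equation}\label{1.5}
\lim_{s\downarrow d/2}\,(2s-d)\,L_{s,d}=\frac{2}{(4\pi)^{d/2}\,\Gamma(\frac d2)}\,.
\end{equation}
In general, some loss relative to \eqref{1.4} cannot be avoided.

\begin{t2}
If $s>\max(1,d/2)$, then $L_{s,d}>L^0_{s,d}$.
\end{t2}

On the square lattice, the same method gives an exact result. Given real numbers $V(n)$, $n\in\bbZ^2$, and a real number $a_b$ for each nearest neighbor bond $b=(nm)$, define $J$ on $\ell^2(\bbZ^2)$ by
\[
(Ju)(n)=\sum_{\abs{m-n}=1}a_{(nm)}u(m)+V(n)u(n).
\]
Write $H_0$ for the case $a_b\equiv 1$, $V\equiv 0$. Its spectrum is $[-4,4]$. If $J-H_0$ is compact, the spectrum of $J$ outside this interval consists of eigenvalues $E_1^+\geq E_2^+\geq\cdots>4$ and $E_1^-\leq E_2^-\leq\cdots<-4$. For $E>4$, let $G_E(n-m)$ be the kernel of $(E-H_0)^{-1}$. By the classical evaluation of $G_E(0)$ as an elliptic integral,
\begin{equation}\label{1.6}
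\Phi(E)\equiv\frac{1}{G_E(0)}=\AGM\bigl(E,\sqrt{E^2-16}\,\bigr).
\end{equation}
This function is strictly increasing, with $\Phi(E)\sim E$ as $E\to\infty$ and
\begin{equation}\label{1.7}
\Phi(E)\sim\frac{4\pi}{\log\bigl(32/(E-4)\bigr)}\qquad\text{as }E\downarrow 4.
\end{equation}

\begin{t3}
If the right side is finite, then
\begin{equation}\label{1.8}
\sum_j\Phi(E_j^+)+\sum_j\Phi(-E_j^-)\leq\sum_n\abs{V(n)}+4\sum_b\abs{a_b-1}.
\end{equation}
When $a_b\equiv 1$, equality holds if and only if $V$ is supported on at most one site.
\end{t3}

It follows that $\Phi$ cannot be increased at any energy, and we will see that the constant $4$ is optimal as well. By \eqref{1.7}, this is a logarithmic bound, much stronger near $\pm4$ than a bound on any positive moment. To our knowledge, no critical Lieb-Thirring inequality with an exactly optimal left side was previously known in two dimensions.

\smallskip

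We turn to earlier work. The argument of Lieb and Thirring \cite{LT} covers all exponents above \eqref{1.1}. The critical case was proved by Weidl \cite{We} for $d=s=1$ and by Netrusov and Weidl \cite{NW} for integer $s$; see \cite{NR} for recent work on polyharmonic operators with measure potentials. F\"orster and \"Ostensson \cite{FO} point out that the critical case with non-integer $s$ is the only one in which the validity of the inequality remained open, and they settle it for $d=1$, $s>1$. Frank \cite{Fr} treats $d=1$, $\frac12<s<1$. Lifting a one-dimensional bound does not lower its exponent, and we know of no earlier proof for non-integer $s$ when $d\geq2$. Theorem~1 also improves known constants. For example, $C_{2,1}=3^{-3/4}\approx0.439$, compared with $3^{3/4}/4\approx0.570$ in \cite{FO} and the lower bound $L^0_{2,1}\approx0.354$. Theorem~2 is due to \cite{FO} for $d=1$ and integer $s$, and we use their construction.

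Hundertmark, Lieb, and Thomas \cite{HLT} showed that $L_{1,1}=\frac12$. Hundertmark and Simon \cite{HS} proved the optimal discrete counterpart, in which $\sqrt{E^2-4}$ takes the place of $\Phi$. On $\bbZ^d$, $d\geq2$, their bounds involve positive powers. For $\bbZ^2$, Molchanov and Vainberg \cite{MV} have bounds of Bargmann type, which carry logarithmic weights in $n$. Sums of logarithms of eigenvalues were estimated, without optimal constants, by Kova\v{r}\'{\i}k, Vugalter, and Weidl \cite{KVW} on $\bbR^2$ and by Cuenin and Merz \cite{CM} for degenerate kinetic energies. The recent determination of the noncritical constants for $d=s=1$ \cite{RS,OA} is not used here.

The idea we take from \cite{HLT,HS} is the following. Normalize the Birman-Schwinger operator so that its trace does not depend on the energy. Its individual eigenvalues then cannot all be monotone in the energy, but their partial sums are, and that is enough. In \cite{HS}, the monotonicity comes from convexity and invariance under a change of sign on one side of a bond. This uses the fact that each bond disconnects $\bbZ$. Hundertmark, Laptev, and Weidl \cite{HLW} average over plane waves instead, using the semigroup property of $e^{-\kappa\abs{x}}$. That step makes sense in any dimension, provided the ratio of the Green's functions at two energies is positive definite.

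We verify this property by means of a Riccati equation. For $(-\Delta+\kappa^2)^{-s}$, it is known in probability theory, and Theorem~1 follows by a comparison of symbols. For $\bbZ^2$, it appears to be new, and its proof is the main step of this paper.

Two questions are left open. First, we do not find the value of $L_{s,d}$ in any new case. In particular, we do not know whether $L_{s,1}=L^0_{s,1}$ for $\frac12<s<1$, where numerically $C_{s,1}<1.1\,L^0_{s,1}$. Second, we do not know whether \eqref{1.8}, with $\Phi=1/G_E(0)$, holds on $\bbZ^d$ for $d\geq3$.

Section~\ref{S2} contains the general tools. We prove Theorem~1 in Section~\ref{S3} and Theorem~3 in Section~\ref{S4}. Section~\ref{S5} has examples, among them the proof of Theorem~2 and a calculation showing that positive definiteness fails on $\bbZ^3$.

\bigskip
\section{Bounds for Birman-Schwinger Operators}\label{S2}

Let $X$ be $\bbR^d$ or $\bbZ^d$; on the lattice, integrals over $X$ are sums. A function $f$ on $X$ is positive definite if all finite matrices $(f(x_i-x_j))$ are positive semidefinite. We call $f$ a {\it characteristic function} if it is also continuous and $f(0)=1$. By Bochner's theorem, this means that $f(x)=\int e^{ip\cdot x}\,d\mu(p)$ for a probability measure $\mu$.

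Fix $0\leq V\in L^1(X)$. For a characteristic function $f$, let $L_f$ be the operator with kernel
\[
V(x)^{1/2}f(x-y)V(y)^{1/2}.
\]
For a compact operator $A\geq0$, let $\lambda_1(A)\geq\lambda_2(A)\geq\cdots$ be its eigenvalues, and put $S_k(A)=\sum_{j=1}^k\lambda_j(A)$. The next proposition is the argument of \cite{HLT,HS} in the form given to it in \cite{HLW}.

\begin{proposition}\label{P2.1}
Let $f_1,\dots,f_k$ be characteristic functions. Suppose that $f_j=f_{j+1}h_j$ for $j<k$, where the $h_j$ are also characteristic functions. Then
\begin{equation}\label{2.1}
\sum_{j=1}^k\lambda_j(L_{f_j})\leq\int V .
\end{equation}
\end{proposition}

\begin{proof}
Let $U_p$ be multiplication by $e^{ip\cdot x}$. If $h(x)=\int e^{ip\cdot x}\,d\mu(p)$, a comparison of kernels gives
\begin{equation}\label{2.2}
L_{fh}=\int U_pL_fU_p^*\,d\mu(p).
\end{equation}
For $f\equiv1$, the operator $L_f$ is positive, of rank one, and has trace $\int V$. So \eqref{2.2} shows that every $L_h$ is positive with trace $\int V$.

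By Ky Fan's principle \cite[Proposition~2.4]{HS}, $S_j(A)$ is the supremum of $\Tra(AP)$ over orthogonal projections $P$ of rank $j$. Thus $S_j$ is convex and unitarily invariant, and \eqref{2.2} implies $S_j(L_{fh})\leq S_j(L_f)$. Since $\lambda_j=S_j-S_{j-1}$,
\begin{equation}\label{2.3}
\sum_{j=1}^k\lambda_j(L_{f_j})=S_k(L_{f_k})-\sum_{j=1}^{k-1}\bigl[S_j(L_{f_{j+1}})-S_j(L_{f_j})\bigr].
\end{equation}
Each bracket is nonnegative, and $S_k(L_{f_k})\leq\Tra(L_{f_k})=\int V$.
\end{proof}

We will use the Birman-Schwinger principle in its standard form (see \cite[Proposition~2.5]{HS} and \cite{FLW}). Let $T\geq0$ be a Fourier multiplier such that $(T(p)+E)^{-1}$ is integrable for $E>0$. Then the negative spectrum of $T-V$ consists of eigenvalues $-E_1\leq-E_2\leq\cdots$, which can accumulate only at zero, and
\begin{equation}\label{2.4}
\lambda_j\bigl(V^{1/2}(T+E_j)^{-1}V^{1/2}\bigr)=1.
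\end{equation}

To produce the factors $h_j$, we work with logarithmic derivatives. Let $\calN$ be the set of $\psi\colon X\to[0,\infty)$ such that $e^{-t\psi}$ is positive definite for all $t>0$. These are Schoenberg's negative definite functions; see \cite{BF}. The set $\calN$ contains the nonnegative constants and the functions $x_i^2$. It is closed under sums, positive multiples, and pointwise limits. Moreover, for $\delta>0$,
\begin{equation}\label{2.5}
\psi\in\calN\ \Rightarrow\ \frac{\psi}{1+\delta\psi}\in\calN.
\end{equation}
Indeed, $\chi=(1+\delta\psi)^{-1}=\int_0^\infty e^{-t}e^{-t\delta\psi}\,dt$ is positive definite. Hence so is $e^{-t(1-\chi)/\delta}$, by its power series in $\chi$, and $(1-\chi)/\delta$ is the function in \eqref{2.5}.

Finally, if $\psi(t,\dott)\in\calN$ for each $t$ and $\psi$ is continuous in $t$, then approximation by Riemann sums shows that
\begin{equation}\label{2.6}
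\exp\biggl(-\int_{t_1}^{t_2}\psi(t,\dott)\,dt\biggr)\text{ is positive definite for }t_1\leq t_2.
\end{equation}

\begin{lemma}\label{L2.2}
Let $q\geq0$ be continuous on $(-\infty,t_0]$. Then the equation $M'+M^2=q$ has exactly one nonnegative solution $M[q]$ on $(-\infty,t_0]$. If $q$ is jointly continuous in $t$ and a parameter, so is $M[q]$. Moreover:
\begin{enumerate}
\item[{\rm(i)}] If $g>0$ is bounded and $g''=qg$, then $g'/g=M[q]$.
\item[{\rm(ii)}] If $\tilde q$ is continuous, $0\leq\lambda\leq1$, and $\lambda q\leq\tilde q\leq q$, then $\lambda M[q]\leq M[\tilde q]\leq M[q]$.
\item[{\rm(iii)}] Suppose $q$ also depends on $x\in X$, and $q(t,\dott)\in\calN$ for every $t$. Then $x\mapsto M[q(\dott,x)](t)$ is in $\calN$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r<t_0$, let $M_r$ be the solution with $M_r(r)=0$. It obeys $0\leq M_r(t)\leq\int_r^tq$, so it exists on $[r,t_0]$. Let $N$ be any nonnegative solution on $[r,t_0]$ and put $D=N-M_r$. Then $D'=-(N+M_r)D$ and $D(r)\geq0$. Hence $D\geq0$ and $D'\leq-D^2$, so that
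\begin{equation}\label{2.7}
0\leq N(t)-M_r(t)\leq\frac{1}{t-r}\qquad(r<t\leq t_0).
\end{equation}
Taking $N=M_{r'}$ with $r'<r$, we see that $M_r$ converges as $r\to-\infty$, locally uniformly in $t$ and uniformly in $q$. This gives existence and continuity, and \eqref{2.7} also gives uniqueness.

\smallskip
(i) The function $g$ is convex and bounded on a left half-line, so $g'\geq0$. Thus $g'/g$ is a nonnegative solution.

\smallskip
(ii) The function $N=\lambda M_r[q]$ obeys $N'+N^2\leq\lambda q\leq\tilde q$. So $D=M_r[\tilde q]-N$ obeys $D'+(M_r[\tilde q]+N)D\geq0$ and $D(r)=0$, which gives $D\geq0$. The upper bound is proved in the same way. Now let $r\to-\infty$.

\smallskip
(iii) Fix $r<t$, let $\delta=(t-r)/k$, and define
\[
m_0=0,\qquad m_{i+1}=\frac{m_i}{1+\delta m_i}+\delta\,q(r+i\delta,\dott).
\]
By \eqref{2.5}, every $m_i$ is in $\calN$. For fixed $x$, the numbers $M_r(r+i\delta)$ satisfy the same recursion up to an error $o(\delta)$, uniformly in $i$. Since $m\mapsto m/(1+\delta m)$ has Lipschitz constant $1$ on $[0,\infty)$, it follows that $m_k\to M_r(t)$ pointwise as $k\to\infty$. So $M_r(t)\in\calN$, and we let $r\to-\infty$.
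\end{proof}

{\it Remark.} Part (iii) is a form of the familiar fact that the Dirichlet-to-Neumann map of a diffusion generates a Markov process.

\bigskip
\section{Bounds for Powers of the Laplacian}\label{S3}

Put $\nu=s-d/2>0$ and
\[
c=\int_{\bbR^d}\frac{1}{(1+\abs{p}^2)^s}\,\frac{dp}{(2\pi)^d}
=\frac{\Gamma(\nu)}{(4\pi)^{d/2}\,\Gamma(s)}\,.
\]
For $\kappa>0$, consider the characteristic function
\begin{equation}\label{3.1}
f_\kappa(x)=\frac{\kappa^{2\nu}}{c}\int_{\bbR^d}\frac{e^{ip\cdot x}}{(\abs{p}^2+\kappa^2)^s}\,\frac{dp}{(2\pi)^d}
=\frac{2^{1-\nu}}{\Gamma(\nu)}\,(\kappa\abs{x})^\nu K_\nu(\kappa\abs{x}),
\end{equation}
where $K_\nu$ is the modified Bessel function.

\begin{proposition}\label{P3.1}
If $\kappa\geq\kappa'>0$, then $f_\kappa/f_{\kappa'}$ is a characteristic function.
\end{proposition}

{\it Remark.} This says that Student's distribution is self-decomposable, which is known; see Grosswald \cite{Gr} and Halgreen \cite{Ha}. The proof below, which is close in spirit to Kent \cite{Ke}, is a model for the lattice case.

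\begin{proof}
Write $\kappa=e^{-t}$ and $g(t,x)=e^{\nu t}f_\kappa(x)$, so that $0<g\leq e^{\nu t}$. As a function of $t$, $g$ is a multiple of $K_\nu(e^{-t}\abs{x})$ if $x\neq0$, and it equals $e^{\nu t}$ if $x=0$. In both cases,
\[
\partial_t^2g=\bigl(\nu^2+e^{-2t}\abs{x}^2\bigr)g.
\]
By Lemma~\ref{L2.2} (i) and (iii), $\partial_t\log g(t,\dott)\in\calN$. So by \eqref{2.6}, $g(t,\dott)/g(t',\dott)$ is positive definite for $t\leq t'$. It is a positive multiple of $f_\kappa/f_{\kappa'}$, which is continuous and equals $1$ at the origin.
\end{proof}

We now compare the resolvent of $(-\Delta)^s$ with $(-\Delta+\kappa^2)^{-s}$. A comparison of this kind, with $(-d^2/dx^2+\kappa^2)^{-1}$, is used in \cite{FO}.

\begin{proof}[Proof of Theorem~1]
Suppose first that $s\geq1$. By convexity of $t\mapsto t^s$,
\[
(\abs{p}^2+\kappa^2)^s\leq(1-\gamma)^{1-s}\abs{p}^{2s}+\gamma^{1-s}\kappa^{2s}.
\]
Given $E>0$, choose $\kappa$ by $\kappa^{2s}=(\gamma/(1-\gamma))^{s-1}E$. Then
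\[
\frac{1}{\abs{p}^{2s}+E}\leq\frac{(1-\gamma)^{1-s}}{(\abs{p}^2+\kappa^2)^s}\,.
\]
Since $2\nu=2s\gamma$, we have $\kappa^{-2\nu}=((1-\gamma)/\gamma)^{(s-1)\gamma}E^{-\gamma}$. Together with \eqref{3.1}, this gives
\begin{equation}\label{3.2}
V^{1/2}\bigl((-\Delta)^s+E\bigr)^{-1}V^{1/2}
\leq(1-\gamma)^{1-s}c\,\kappa^{-2\nu}L_{f_\kappa}
=C_{s,d}\,E^{-\gamma}L_{f_\kappa}.
\end{equation}
If $s<1$, take $\kappa^{2s}=E$ and use $(\abs{p}^2+\kappa^2)^s\leq\abs{p}^{2s}+E$. Here $C_{s,d}=c$, so the left side of \eqref{3.2} is again at most $C_{s,d}E^{-\gamma}L_{f_\kappa}$.

In both cases, $\kappa$ increases with $E$. Let $\kappa_1\geq\kappa_2\geq\cdots$ correspond to $E_1\geq E_2\geq\cdots$. By \eqref{2.4} and the min-max principle,
\[
E_j^\gamma\leq C_{s,d}\,\lambda_j(L_{f_{\kappa_j}}).
\]
Propositions~\ref{P3.1} and \ref{P2.1} now bound every finite partial sum in \eqref{1.2}.
\end{proof}

\bigskip
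\section{Bounds for the Square Lattice}\label{S4}

Here we cannot afford a comparison, so we must work with the Green's function itself. It is essential to let the hopping in the two directions vary independently. For $\xi,\eta>0$ with $\xi+\eta<1$ and $n\in\bbZ^2$, define
\begin{equation}\label{4.1}
g(\xi,\eta;n)=\int_{[-\pi,\pi]^2}\frac{e^{in\cdot p}}{1-z}\,\frac{dp}{(2\pi)^2},
\qquad z=\xi\cos p_1+\eta\cos p_2.
\end{equation}
Then $G_E(n)=E^{-1}g(2/E,2/E;n)$. As a function of $(\xi,\eta)$, $g$ is holomorphic in $\abs{\xi}+\abs{\eta}<1$. Expanding in powers of $z$ shows that
\[
g=\xi^{\abs{n_1}}\eta^{\abs{n_2}}h(\xi,\eta;n),
\]
where $h$ is holomorphic in the same domain, has nonnegative Taylor coefficients, and $h(0,0;n)>0$. Put
\begin{equation}\label{4.2}
\Psi(\xi,\eta;n)=1+(\xi\partial_\xi+\eta\partial_\eta)\log g .
\end{equation}
It follows that $\Psi\geq1$, and that for fixed $n$ and $\rho<1$, $\Psi$ is bounded on the set $\xi+\eta\leq\rho$.

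\begin{theorem}\label{T4.1}
For all $\xi,\eta>0$ with $\xi+\eta<1$, we have $\Psi(\xi,\eta;\dott)\in\calN$.
\end{theorem}

\begin{proof}
We derive two Riccati equations that are coupled through $\Psi$, and then solve them by an iteration that stays in $\calN$.

\medskip
\noindent{\bf Step 1.} {\it Coordinates.} Write
\[
\xi=\sin\theta\cos\varphi,\qquad\eta=\cos\theta\sin\varphi,
\qquad\theta,\varphi>0,\quad\theta+\varphi<\tfrac{\pi}{2}.
\]
Since $\xi\pm\eta=\sin(\theta\pm\varphi)$, this parametrizes all admissible $(\xi,\eta)$. (The function $g$ is an Appell function, see \cite{IJ}, and these are the classical Bailey variables.) Put $\sigma=\log\tan\theta$ and $\tau=\log\tan\varphi$, so that $\partial_\sigma=\sin\theta\cos\theta\,\partial_\theta$, and similarly for $\tau$. Then
\begin{align*}
(\partial_\sigma+\partial_\tau)\log\xi&=\cos^2\theta-\sin^2\varphi,\\
(\partial_\sigma+\partial_\tau)\log\eta&=\cos^2\varphi-\sin^2\theta.
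\end{align*}
Both right sides equal $w\equiv1-\sin^2\theta-\sin^2\varphi$, which is positive. Hence
\begin{equation}\label{4.3}
\Psi=1+w^{-1}\bigl(\partial_\sigma\log g+\partial_\tau\log g\bigr).
\end{equation}

\medskip
\noindent{\bf Step 2.} {\it Differential equations.} The number $z$ is the real inner product of the unit vectors $(e^{ip_1}\sin\theta,e^{ip_2}\cos\theta)$ and $(\cos\varphi,\sin\varphi)$ in $\bbC^2=\bbR^4$. So, for fixed $\varphi$, it is a coordinate function on the sphere $S^3$, whose Laplacian is
\[
\Delta_{S^3}=\frac{1}{\sin^2\theta\cos^2\theta}\,\partial_\sigma^2
+\frac{1}{\sin^2\theta}\,\partial_{p_1}^2+\frac{1}{\cos^2\theta}\,\partial_{p_2}^2 .
\]
We have $\Delta_{S^3}z=-3z$ and $\abs{\nabla z}^2=1-z^2$. Thus $u=(1-z)^{-1}$ obeys
\begin{equation}\label{4.4}
\Delta_{S^3}u=\frac{2(1-z^2)}{(1-z)^3}-\frac{3z}{(1-z)^2}=u+u^2.
\end{equation}
Also $u^2=(1+\xi\partial_\xi+\eta\partial_\eta)u$, so the Fourier coefficients of $u^2$ are $\Psi g$. For a function $\chi(\sigma,\tau;n)$, define
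\begin{align*}
q_1[\chi]&=n_1^2\cos^2\theta+n_2^2\sin^2\theta+(1+\chi)\sin^2\theta\cos^2\theta,\\
q_2[\chi]&=n_2^2\cos^2\varphi+n_1^2\sin^2\varphi+(1+\chi)\sin^2\varphi\cos^2\varphi.
\end{align*}
Taking Fourier coefficients in \eqref{4.4} gives the first of the equations
\begin{equation}\label{4.5}
\partial_\sigma^2g=q_1[\Psi]\,g,\qquad\partial_\tau^2g=q_2[\Psi]\,g.
\end{equation}
The second follows from the symmetry $(\theta,n_1)\leftrightarrow(\varphi,n_2)$.

\medskip
\noindent{\bf Step 3.} {\it A fixed point.} Fix an admissible point $(\sigma_0,\tau_0)$ and let
\[
Q=(-\infty,\sigma_0]\times(-\infty,\tau_0].
\]
On $Q$, we have $\xi+\eta\leq\sin(\theta_0+\varphi_0)<1$. So for each $n$, both $g$ and $\Psi$ are bounded on $Q$.

Let $\chi\geq0$ be a function on $Q\times\bbZ^2$ that is continuous in $(\sigma,\tau)$, and put
\[
\calT\chi=1+w^{-1}\bigl(M_\sigma[q_1[\chi]]+M_\tau[q_2[\chi]]\bigr).
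\]
Here $M_\sigma$ is the map $M$ of Lemma~\ref{L2.2} acting in the variable $\sigma$ with $\tau$ and $n$ fixed, and $M_\tau$ is defined likewise. By that lemma, $\calT\chi$ is again nonnegative and continuous, and $\calT$ has three properties.
\begin{enumerate}
\item[(a)] $\calT\Psi=\Psi$. This follows from \eqref{4.3}, \eqref{4.5}, and part (i).
\item[(b)] If $0\leq\lambda\leq1$ and $\lambda\Psi\leq\chi\leq\Psi$ on $Q$ for a given $n$, then for that $n$,
\[
1+\lambda(\Psi-1)\leq\calT\chi\leq\Psi.
\]
This follows from (a) and part (ii), since $\lambda q_i[\Psi]\leq q_i[\chi]\leq q_i[\Psi]$.
\item[(c)] If $\chi(\sigma,\tau;\dott)\in\calN$ at every point of $Q$, the same is true of $\calT\chi$. This follows from part (iii), since $q_i[\chi]$ is a combination of $n_1^2$, $n_2^2$, $1$, and $\chi$ with positive coefficients.
\end{enumerate}

\medskip
\noindent{\bf Step 4.} {\it Iteration.} Let $\chi_0=0$ and $\chi_{k+1}=\calT\chi_k$. By (c), $\chi_k(\sigma,\tau;\dott)\in\calN$ for all $k$.

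Fix $n$ and let $C=\sup_Q\Psi$, so that $1\leq C<\infty$. If $\lambda\Psi\leq\chi_k\leq\Psi$ with $0\leq\lambda\leq1$, then by (b),
\[
\Psi\geq\chi_{k+1}\geq\lambda\Psi+(1-\lambda)\geq\Bigl(\lambda+\frac{1-\lambda}{C}\Bigr)\Psi.
\]
Starting from $\lambda=0$, we obtain for $k\geq1$
\[
\bigl[1-(1-C^{-1})^k\bigr]\Psi\leq\chi_k\leq\Psi .
\]
Thus $\chi_k\to\Psi$ pointwise on $Q\times\bbZ^2$, and so $\Psi(\sigma_0,\tau_0;\dott)\in\calN$.
\end{proof}

For $E>4$, let $f_E=G_E/G_E(0)$. This is a characteristic function, since the symbol of $(E-H_0)^{-1}$ is positive.

\begin{proposition}\label{P4.2}
If $E\geq E'>4$, then $f_E/f_{E'}$ is a characteristic function.
\end{proposition}

\begin{proof}
By \eqref{4.2}, $-E\,\partial_E\log G_E(n)=\Psi(2/E,2/E;n)$. So $G_E/G_{E'}$ is positive definite by Theorem~\ref{T4.1} and \eqref{2.6}. Now divide by its value at $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~3]
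Suppose first that $a_b\equiv1$ and $V\geq0$. Then
\[
V^{1/2}(E-H_0)^{-1}V^{1/2}=\Phi(E)^{-1}L_{f_E}.
\]
So \eqref{2.4}, with $T=4-H_0$, says that
\begin{equation}\label{4.6}
\Phi(E_j^+)=\lambda_j(L_{f_{E_j^+}}).
\end{equation}
Propositions~\ref{P4.2} and \ref{P2.1} give
\begin{equation}\label{4.7}
\sum_j\Phi(E_j^+)\leq\sum_nV(n).
\end{equation}

For general $J$, we move the off-diagonal perturbation to the diagonal, as in \cite[Sections~3 and 5]{HS}. Let $W(n)=\sum_{b\ni n}\abs{a_b-1}$. Since $2\abs{u(n)u(m)}\leq\abs{u(n)}^2+\abs{u(m)}^2$, we have $J\leq H_0+V_++W$. As $\Phi$ is increasing, the min-max principle and \eqref{4.7} imply
\begin{equation}\label{4.8}
\sum_j\Phi(E_j^+)\leq\sum_nV_+(n)+2\sum_b\abs{a_b-1}.
\end{equation}
Conjugation by $(-1)^{n_1+n_2}$ turns $-J$ into the operator with the same $a_b$ and potential $-V$. So $\sum_j\Phi(-E_j^-)$ obeys \eqref{4.8} with $V_-$ in place of $V_+$. Adding the two bounds proves \eqref{1.8}.

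\smallskip
It remains to discuss equality when $a_b\equiv1$. Single-site potentials give equality by Example~\ref{E5.2}. For the converse, we first show that \eqref{4.7} is strict if $V\geq0$ is nonzero at two or more sites.

The function $G_E(n)$ is a generating function for walks from $0$ to $n$. Splitting each walk at its first visit to $n$ shows that, for $n\neq0$, $f_E(n)$ is a nonzero power series in $1/E$ with nonnegative coefficients and no constant term. So $f_E(n)$ is positive and strictly decreasing in $E$. As $f_E\leq1$ for all $E>4$, it follows that $f_E(n)<1$.

Consequently $L_{f_E}$ has rank at least two, so $\lambda_1(L_{f_E})<\sum V$. This proves strictness if there is at most one eigenvalue. By the Perron-Frobenius theorem, $\lambda_1(L_{f_E})$ is also simple and strictly decreasing in $E$. If there are at least two eigenvalues, simplicity and \eqref{4.6} force $E_1^+>E_2^+$. Then the first bracket in \eqref{2.3} is positive, and it does not depend on $k$. So \eqref{4.7} is again strict.

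Thus equality in \eqref{1.8} requires each of $V_+$ and $V_-$ to be supported on at most one site. Suppose both are nonzero. Then $H_0+V_+$ has exactly one eigenvalue above $4$, and its eigenfunction, a translate of $G_E$, vanishes nowhere. Subtracting $V_-$ lowers this eigenvalue strictly, so \eqref{4.8} is strict.
\end{proof}

{\it Remark.} Theorem~\ref{T4.1} also covers different hopping strengths $\alpha_1,\alpha_2>0$ in the two directions. So \eqref{4.7} holds in that case too, with $\Phi$ the reciprocal of the corresponding diagonal Green's function. For $\alpha_1=1$ and $\alpha_2\downarrow0$, this function tends to $\sqrt{E^2-4}$, and we recover the diagonal case of \cite[Theorem~1]{HS}.

\bigskip
\section{Examples}\label{S5}

\begin{example}[Proof of Theorem~2]\label{E5.1}
The bound with the best constant $L_{s,d}$ extends to finite positive combinations of point masses. To see this, mollify the potential and apply the min-max principle to the span of the eigenfunctions, which are continuous. Let
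\[
u_E(x)=\int_{\bbR^d}\frac{e^{ip\cdot x}}{\abs{p}^{2s}+E}\,\frac{dp}{(2\pi)^d}
=E^{-\gamma}u_1(E^{1/2s}x).
\]
Then $u_E\in H^s$, $((-\Delta)^s+E)u_E=\delta_0$, and $u_E(0)=L^0_{s,d}E^{-\gamma}$. So $u_E$ is an eigenfunction with eigenvalue $-E$ for the potential $(E^\gamma/L^0_{s,d})\delta_0$. This shows that $L_{s,d}\geq L^0_{s,d}$.

Now let $s>1$. We claim that $u_1$ takes negative values. If $u_1\geq0$, then testing against wide Gaussians shows that $u_1$ is integrable, and
\[
\int u_1(x)(1-\cos tx_1)\,dx=1-\frac{1}{1+\abs{t}^{2s}}=o(t^2)\qquad\text{as }t\to0.
\]
Fatou's lemma gives $\int x_1^2u_1\,dx=0$. This is impossible, since $u_1$ is continuous and $u_1(0)>0$.

So there are $x_0\neq0$ and $\rho>1$ with $u_1(x_0)=0$ and $u_1(\rho x_0)<0$. Following \cite{FO}, we place a second point mass at the zero. Let $E=\rho^{2s}$ and
\[
V=(L^0_{s,d})^{-1}\bigl(\delta_0+E^\gamma\delta_{x_0}\bigr).
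\]
The function $u_1$ is still an eigenfunction with eigenvalue $-1$. The function $u_E(\dott-x_0)$ has energy $-E$ for the second point mass alone, and it does not vanish at $0$. So the lowest eigenvalue is strictly below $-E<-1$. Therefore
\[
\sum_jE_j^\gamma>E^\gamma+1=L^0_{s,d}\int V,
\]
which proves Theorem~2. \qed
\end{example}

\begin{example}\label{E5.2}
On $\bbZ^2$, let $a_b\equiv1$ and $V=v\delta_0$ with $v>0$. The only eigenvalue outside $[-4,4]$ is the solution of $vG_E(0)=1$, that is, of $\Phi(E)=v$. So \eqref{1.8} is an equality, and every $E>4$ occurs for some $v$. The case $v<0$ follows by symmetry.

Next let $V\equiv0$, and let $a_b=1$ except on the bond from $0$ to $e=(1,0)$, where $a_b=1+\varepsilon$ with $\varepsilon>0$. The function $G_E+G_E(\dott-e)$ is an eigenfunction when $\varepsilon(G_E(0)+G_E(e))=1$. Since $EG_E(0)-4G_E(e)=1$, this condition reads
\[
\Phi(E)=\varepsilon\Bigl(1+\frac{E-\Phi(E)}{4}\Bigr).
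\]
As $\varepsilon\downarrow0$, its solution tends to $4$, and so $\Phi(E)/\varepsilon\to2$. Since $-E$ is also an eigenvalue, the constant $4$ in \eqref{1.8} is optimal. \qed
\end{example}

\begin{example}\label{E5.3}
Proposition~\ref{P4.2} is false on $\bbZ^3$. Let $n\in\{0,1\}^3$ have $\ell$ coordinates equal to $1$. Counting the walks of lengths $\ell$ and $\ell+2$ from $0$ to $n$ gives, as $E\to\infty$,
\[
G_E(n)=\ell!\,E^{-\ell-1}\bigl(1+c_\ell E^{-2}+O(E^{-4})\bigr),
\]
where $(c_0,c_1,c_2,c_3)=(6,15,24,30)$. These expansions converge and may be differentiated. Since $c_0-3c_1+3c_2-c_3=3$,
\begin{equation}\label{5.1}
\sum_{n\in\{0,1\}^3}(-1)^\ell\,\partial_E\log G_E(n)=-6E^{-3}+O(E^{-5}).
\end{equation}

The ratio $h=f_E/f_{E'}$ is even in each coordinate. If it were positive definite, testing it against the signs $(-1)^\ell$ on the cube would give $\sum_{n\in\{0,1\}^3}(-1)^\ell h(n)\geq0$. This sum vanishes at $E=E'$, so its derivative there, which is the left side of \eqref{5.1}, would be nonnegative. That fails for large $E$. The example concerns only the method, and it does not disprove \eqref{1.8} on $\bbZ^3$. \qed
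\end{example}

\bigskip

\end{document}
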